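\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Zbar}{\overline{\bZ}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\ind}{ind}

\title{Algebraically closed valued fields in CH\\ and algebraic integers in EXP via Chow forms}
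\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algebraically closed valued fields are the setting of $p$-adic and tropical geometry. Robinson proved in 1956 that their first-order theory is decidable, but it has lacked the complexity bounds that have long been available over the real and the complex numbers.

We prove such bounds in every characteristic and residue characteristic:
\begin{enumerate}
\item sentences with a fixed number of quantifier blocks can be decided in the counting hierarchy $\CH$,
\item a fixed number of quantifier blocks can be eliminated in single exponential time, and
\item the whole theory can be decided in $\EXPSPACE$.
\end{enumerate}
We also show that Hilbert's tenth problem over the ring of all algebraic integers, which Rumely proved decidable, is in $\EXP$. To our knowledge, the best general bounds previously stated for these problems were primitive recursive.

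The main technical result is a uniform constant-depth threshold circuit that eliminates a block of quantifiers. Following Andrews, Garg, Oliveira, and Schost, we perturb the input and compute a Chow form as a single resultant. We then read solvability from the valuations of its coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Three classical theories of fields admit quantifier elimination: algebraically closed fields, real closed fields, and algebraically closed valued fields. Their formulas speak, respectively, of polynomial equations, of inequalities $f\le g$, and of inequalities $v(f)\le v(g)$ between valuations. For the first two theories, a fixed number of quantifier blocks can be eliminated in single exponential time, and such sentences can be decided in $\PSPACE$ \cite{CG84,Ier89,Ren92}. Recently Hilbert's Nullstellensatz was placed in the counting hierarchy \cite{AGS26}, and so were real sentences with two blocks \cite{OAI26} and with any fixed number of blocks \cite{Mei26}.

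This paper is about the third theory. Its models include the algebraic closure of $\bQ_p$, the field of complex Puiseux series, and the algebraic closure of $\bF_p((t))$. We first review what is known about it and about the problems that depend on it.

\paragraph{Algebraically Closed Valued Fields.}
Robinson \cite{Rob56} proved that the theory is model complete, and that the truth of a sentence depends only on the characteristics of the field and of its residue field. Decidability follows. Weispfenning \cite{Wei84} gave a primitive recursive elimination procedure, and Kuhlmann, Lombardi, and Perdry \cite{KLP03} gave a procedure based on Newton polygons. These methods remove one variable at a time. The real algorithms do not offer a substitute, since they rely on an ordering of the field.

\paragraph{Approximation and Integral Closure.}
Two special sentences have been studied in equal characteristic. The sentence $\exists x\,\bigwedge_i v(f_i(x))>0$ expresses approximate polynomial satisfiability. This problem was placed in $\PSPACE$ by \cite{GSS19} and in $\CH$ by \cite{AGOS26,AHPS26,BSTW26}. By the valuative criterion, membership in the integral closure of an ideal is expressed by a universal sentence, and it was placed in $\CH$ by \cite{AHPS26}.

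\paragraph{Tropical Varieties.}
A tropical variety records the valuations of the points of an algebraic variety. Theobald \cite{The06} studied the complexity of intersections of tropical hypersurfaces. The tropical variety of a system can be smaller than the intersection of the hypersurfaces of its equations. The standard tools for computing it, Gr\"obner bases over valued fields and tropical bases, come with doubly exponential degree bounds \cite{CM19,JS18}.

\paragraph{The Ring of All Algebraic Integers.}
Hilbert's tenth problem becomes decidable when solutions are sought in the ring $\Zbar$ of all algebraic integers. Rumely \cite{Rum86}, extending work of Cantor and Roquette \cite{CR84}, proved this by a local-global principle that reduces the problem to algebraically closed valued fields. Van den Dries \cite{vdD88} extended decidability to the first-order theory of $\Zbar$, and Razon \cite{Raz19} gave a primitive recursive procedure.

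\paragraph{Summary of the State of the Art.}
Particular sentences with one quantifier block, in equal characteristic, are known to be decidable in $\CH$. We know of no earlier $\PSPACE$ bound for the existential theory of algebraically closed valued fields. Nor do we know of a stated elementary bound for the whole theory, or for Hilbert's tenth problem over $\Zbar$. The question is whether valuations make elimination more expensive than it is over the real and complex numbers.

\subsection{Our results}

We show that the bounds quoted above for the real numbers hold for algebraically closed valued fields as well.

\medskip\noindent\textbf{Setup.}
An \emph{ACVF} is an algebraically closed field with a nontrivial valuation $v$, where $v(0)=\infty$. Its \emph{type} is the pair consisting of its characteristic and its residue characteristic, so it is $(0,0)$, $(0,p)$, or $(p,p)$. An \emph{atom} is a formula $v(f)\le v(g)$ or $v(f)<v(g)$, where $f$ and $g$ are integer polynomials. The equation $f=0$ is the atom $v(0)\le v(f)$. Formulas are built from atoms using $\wedge,\vee,\neg$ and quantifiers over the field. Polynomials are given as lists of monomials, with coefficients and exponents in binary.

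One may also give the polynomials by division-free arithmetic circuits. Adding a variable for each gate to the innermost quantifier block reduces this case to the previous one.

\begin{theorem}[Decision]\label{thm:decision}
Given a type, with $p$ in binary, and a prenex sentence with $w\ge1$ quantifier blocks, consider the problem of deciding whether the sentence holds in the ACVFs of that type.
\begin{enumerate}
\item For every fixed $w$, this problem is in $\CH$.
\item On inputs of length $\ell$, it can be solved in space $\ell^{O(w)}$. In particular, the whole theory is in $\EXPSPACE$.
\end{enumerate}
\end{theorem}

The theorem comes from an elimination procedure whose output does not depend on the type.

\begin{theorem}[Quantifier Elimination]\label{thm:qe}
Given a prenex formula of length $\ell$ with $w\ge1$ quantifier blocks, one can compute in time $2^{\ell^{O(w)}}$ a quantifier-free formula that is equivalent to it in every ACVF.
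\end{theorem}

\begin{remark}
Both results follow from Theorem~\ref{thm:main}, which performs the elimination by uniform threshold circuits of depth $O(w)$. For comparison, the problem with $w$ blocks is $\Sigma_w^p$-hard by arithmetization. The whole theory requires nondeterministic exponential time, since it interprets the theory of real addition \cite{FR74}. As over the reals, a gap between the upper and lower bounds remains.
\end{remark}

Our first application is to tropical geometry. Let $K$ be the algebraic closure of $\bQ$ with a $p$-adic valuation, or of $\bQ(t)$ or $\bF_p(t)$ with a $t$-adic valuation. Let $\pi$ be $p$ or $t$ accordingly, and normalize $v(\pi)=1$. For $f_1,\dots,f_m\in\bZ[\pi][x_1,\dots,x_n]$, put
\[
\Trop(f_1,\dots,f_m)=\{(v(x_1),\dots,v(x_n)) : x\in(K^\times)^n,\ f_1(x)=\dots=f_m(x)=0\}\subseteq\bQ^n .
\]

\begin{corollary}[Tropical Varieties]\label{cor:trop}
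The following can be decided in $\CH$: whether a given rational point lies in $\Trop(f_1,\dots,f_m)$; whether one such set is contained in another; and whether $\Trop(f_1,\dots,f_m)=\bigcap_i\Trop(f_i)$, that is, whether the $f_i$ form a tropical basis.
\end{corollary}

Our second application involves all the valuations of $\Qbar$ at once.

\begin{theorem}[Hilbert's Tenth Problem over $\Zbar$]\label{thm:h10}
Given integer polynomials, represented by division-free arithmetic circuits, one can decide in deterministic time $2^{\poly(\ell)}$ whether they have a common zero in algebraic integers, where $\ell$ is the input length. The same bound holds for the existential theory of the ring $\Zbar$.
\end{theorem}

\subsection{Proof overview}

We start from the method by which Andrews, Garg, Oliveira, and Schost \cite{AGOS26} compute equidimensional components in $\CH$. They perturb a system so that one resultant cannot vanish identically, and compute this resultant with the constant-depth circuits of \cite{AGS26}. Its trailing coefficient in the perturbation parameter then yields the Chow form of a limit variety.

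Taking a trailing coefficient is reduction with respect to a particular valuation. We use the valuation of the field in the same way. An affine variety has a point with integral coordinates exactly when its reduction does not lie in the hyperplane at infinity. On the Chow form, this says that some coefficient of least valuation belongs to a monomial involving the constant terms of the linear forms. Two obstacles separate this criterion from an elimination procedure.

\begin{enumerate}
\item A formula also contains equations, strict inequalities, and variables that need not be integral. It has parameters, and the dimension of its solution set varies with them. Can one resultant handle all values of the parameters?
\item Eliminating a block produces a disjunction of exponentially many conjunctions of exponential length. Before the next block, this must be negated and written as a disjunction again. The distributive law would give doubly exponential size. Can this be avoided in constant depth?
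\end{enumerate}

\paragraph{Solving item 1.}
We adjoin elements $\eta,\omega,t$. The valuation of $t$ is positive and infinitely small, that of $\omega$ is infinitely large, and that of $\eta$ is infinitely larger still. We replace $a=0$ by the integrality of $a/\eta$, and $v(c)>0$ by the integrality of $c/t$. We also require each $\omega x_i^E$ to be integral, where $E$ exceeds all degrees. These last polynomials serve two purposes. They bound the variables, so that approximate solutions have limits. They are also the perturbation that keeps the resultant nonzero for every value of the parameters. The number of constraints may be exponential, so we take linear forms with coefficients $S,S^2,S^3,\dots$. This leaves only polynomially many variables in the resultant.

\paragraph{Solving item 2.}
We attach to each nonzero polynomial over a valued field an integer, its \emph{index}, which is additive under multiplication. We encode each of $s$ disjuncts by a polynomial whose index is $1$ if the disjunct holds, and is $0$ or $s+1$ otherwise. The index of the product, taken modulo $s+1$, counts the true disjuncts. The statement that the product has a given index is again a short disjunction of the required shape. Thus negation costs one iterated product of polynomials.

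\subsection{Related work}

The constant-depth circuits for the resultant are due to \cite{AGS26}, and we use them as a black box. Perturbation by pure powers of the variables goes back to Canny \cite{Can90} and Ierardi \cite{Ier89}, and was carried to Chow forms of every dimension in \cite{AGOS26}. Nested infinitesimals are a standard device of real elimination. The compatibility of Chow forms with reduction is classical; see Shimura \cite{Shi55} and Kapranov, Sturmfels, and Zelevinsky \cite{KSZ92}. Lemma~\ref{lem:chow} is an instance of it, for which we give a direct proof. Encoding a list of elements by the content of a polynomial is Kronecker's idea. Our use of an additive invariant for Boolean operations resembles the use of root multiplicities by Andrews and Wigderson \cite{AW24}. The new steps are the parametric criterion of Lemmas~\ref{lem:resultant} and~\ref{lem:exists}, and the negation of Lemma~\ref{lem:negation}.

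\subsection{AI methodology}

An AI system chose the question, found the proofs, and wrote this paper. The proofs have not been refereed or formally verified.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

A valued field is a field $K$ with a valuation $v:K\to\Gamma\cup\{\infty\}$, where $\Gamma$ is any ordered abelian group. An element $a$ is \emph{integral} if $v(a)\ge0$. A \emph{valued extension} of $K$ is an extension field with a valuation that extends $v$, possibly with a larger value group. Every valuation extends to the algebraic closure. Robinson's model completeness theorem therefore takes the following form.

\begin{theorem}[\cite{Rob56}]\label{thm:robinson}
Let $K$ be an ACVF. If a quantifier-free formula with parameters in $K$ has a solution in some valued extension of $K$, then it has a solution in $K$.
\end{theorem}

For a polynomial $F$ over a valued field, its \emph{Gauss valuation} $v(F)$ is the least valuation of a coefficient. If $F\ne0$, a monomial is \emph{dominant} in $F$ if its coefficient has valuation $v(F)$. Dividing $F$ by such a coefficient and passing to the residue field gives the \emph{reduction} $\widetilde F$. It is a nonzero polynomial, defined up to a scalar, whose monomials are the dominant monomials of $F$. Gauss's lemma says that
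\begin{equation}\label{eq:gauss}
v(FG)=v(F)+v(G)\qquad\text{and}\qquad \widetilde{FG}=\widetilde F\,\widetilde G\ \text{ up to a scalar.}
\end{equation}
In particular, the Gauss valuation makes a rational function field $K(U)$ a valued extension of $K$.

We will use the following consequence of the definitions. Let $U$ and $V$ be tuples of variables, and view a nonzero $F\in K[U,V]$ as a polynomial in $V$ over a valued extension of $K(U)$. Then $V^e$ is dominant in this view if and only if some $U^aV^e$ is dominant in $F$ over $K$.

\subsection{Resultants and Chow forms}

Let $h_0,\dots,h_n$ be polynomials of degree at most $E$ in $x=(x_1,\dots,x_n)$, where $n,E\ge1$. We write $\Res_E(h_0,\dots,h_n)$ for the resultant of their homogenizations to degree $E$. The following facts hold over every field; see \cite{Jou91} or \cite[Chapter 3]{CLO05}.

\begin{lemma}\label{lem:resfacts}
\begin{enumerate}
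\item $\Res_E$ is a fixed integer polynomial in the coefficients of the $h_i$, homogeneous of degree $E^n$ in those of each $h_i$. Permuting the $h_i$ changes it at most by a sign.
\item If the $h_i$ have a common zero, then $\Res_E(h_0,\dots,h_n)=0$.
\item (Poisson formula.) Suppose that the degree-$E$ parts of $h_1,\dots,h_n$ have no common nonzero root over the algebraic closure. Then
\[
\Res_E(h_0,\dots,h_n)=\rho\prod_\zeta h_0(\zeta),
\]
where $\rho\ne0$ depends only on $h_1,\dots,h_n$, and $\zeta$ runs over the finitely many common zeros of $h_1,\dots,h_n$, with multiplicity.
\end{enumerate}
\end{lemma}

Let $W\subseteq\bA^n$ be an irreducible variety of dimension $m$ over an algebraically closed field, and let $\overline W$ be its projective closure. Its \emph{Chow form} $C_W$ is an irreducible polynomial in $m+1$ groups of variables $u_i=(u_{i0},\dots,u_{in})$, for $0\le i\le m$. It vanishes exactly when the linear forms $u_{i0}x_0+\dots+u_{in}x_n$ have a common zero on $\overline W$. This property determines $C_W$ up to a scalar, and it persists over larger algebraically closed fields. The Chow form of an equidimensional projective variety is the product of those of its components.

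\subsection{Uniform circuits and the counting hierarchy}

Our circuits manipulate lists of integer polynomials in the dense representation, padded with zeros to a fixed format. They are indexed by two integers $N,M\ge2$. Here $N$ bounds the number of variables, and $M$ bounds the lengths of the lists, the degrees, and the bit lengths of the coefficients.

\begin{definition}
An operation on such data is \emph{shallow} if it is computed by a polylogtime-uniform family of threshold circuits of constant depth and size $M^{\poly(N)}$.
\end{definition}

Uniformity is meant as in \cite{AGS26}: gate types and wires can be recognized in time polynomial in the logarithm of the size bound. Shallow operations are closed under a constant number of compositions and under parallel application. The size bound keeps its form if $N$ is replaced by $O(N)$ and $M$ by $M^{\poly(N)}$. Extracting coefficients and sorting them into lists according to their exponents is a matter of wiring, and so is shallow.

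\begin{theorem}\label{thm:circuits}
The following operations are shallow.
\begin{enumerate}
\item The sum and the product of a list of polynomials, and division of integers with remainder \cite{HAB02}.
\item The computation of $\Res_E(h_0,\dots,h_n)\in\bZ[y]$ from polynomials $h_i\in\bZ[x,y]$ of degree at most $E\le M$ in $x$ \cite[Corollary 5.13 and Lemma 6.1]{AGS26}.
\end{enumerate}
\end{theorem}

For the multivariate form of item 1, which follows by Kronecker substitution, see also \cite[Section 2.4]{AGOS26}. We evaluate such circuits by the usual simulation; compare \cite[Lemma 6.5]{AGS26}.

\begin{lemma}\label{lem:simulate}
Suppose that an input of length $\ell$ determines a string $X_0$, each bit of which is computable in time $\poly(\ell)$. Let $X_1,\dots,X_k$ be obtained from $X_0$ by successively applying shallow operations from a fixed finite list. Suppose that the circuits used have size at most $2^\lambda$, where $\lambda\ge\ell$, and that their indices are computable in time $\poly(\lambda)$. Then each bit of $X_k$ is computable in space $k\cdot\poly(\lambda)$. If $k$ is constant and $\lambda=\poly(\ell)$, it can be decided in $\CH$.
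\end{lemma}

\begin{proof}
Gates have names of length $O(\lambda)$, and the total depth is $O(k)$. A depth-first evaluation stores a constant number of names and counters for each layer, which gives the space bound. If $\lambda=\poly(\ell)$, a threshold gate can be evaluated in $\mathsf{PP}$ with an oracle for the preceding layers. A constant number of layers therefore stays within $\CH$.
\end{proof}

\section{Integral points and Chow forms}\label{sec:integral}

We prove two versions of the criterion for integral points. The first concerns an explicit resultant and is used for elimination. The second concerns an arbitrary irreducible variety and is used for algebraic integers.

\subsection{A resultant that detects integral values}

\begin{lemma}\label{lem:resultant}
Let $L$ be a valued field, let $\omega\in L^\times$, and let $n,E\ge1$. Let $z_1,\dots,z_s\in L[x_1,\dots,x_n]$ satisfy $z_j=\omega x_j^E$ for $j\le n$ and $\deg z_j<E$ for $j>n$. With new variables $S_0,\dots,S_n,Y_0,\dots,Y_n$, put
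\[
h_i=Y_i+\sum_{j=1}^s S_i^{\,j}z_j(x),\qquad R=\Res_E(h_0,\dots,h_n)\in L[S,Y].
\]
Then $R\neq0$, and the following are equivalent.
\begin{enumerate}
\item There is a point $\xi$ over a valued extension of $L$ at which all the $z_j(\xi)$ are integral.
\item Some dominant monomial of $R$ involves one of $Y_0,\dots,Y_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $L(S_1,\dots,S_n,Y_1,\dots,Y_n)$ the Gauss valuation, and extend it to an algebraic closure $L_1$. The degree-$E$ part of $h_i$ is $\omega\sum_{j\le n}S_i^{\,j}x_j^E$. The matrix $(S_i^{\,j})_{1\le i,j\le n}$ is invertible by the Vandermonde formula, so these parts, for $1\le i\le n$, vanish together only at $x=0$. The Poisson formula gives
\begin{equation}\label{eq:poisson}
R=\rho\prod_\zeta\Bigl(Y_0+\sum_{j=1}^s S_0^{\,j}z_j(\zeta)\Bigr)\quad\text{in }L_1[S_0,Y_0],
\end{equation}
where $\rho\in L_1^\times$ and each $\zeta$ lies in $L_1^n$. Every factor is nonzero, so $R\ne0$.

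Assume (2). Permuting the pairs $(S_i,Y_i)$ changes $R$ at most by a sign, so some dominant monomial involves $Y_0$. This remains true when $R$ is viewed as a polynomial in $S_0,Y_0$ over $L_1$. By \eqref{eq:gauss}, the monomial $Y_0$ is dominant in one of the factors of \eqref{eq:poisson}. Its coefficient there is $1$, and the other coefficients are the $z_j(\zeta)$. Hence all the $z_j(\zeta)$ are integral, which proves (1).

Assume (1), and scale $R$ so that $v(R)=0$. The polynomials $P_i=-\sum_jS_i^{\,j}z_j(\xi)$ have integral coefficients. After the substitution $Y_i=P_i$, the $h_i$ have the common zero $\xi$, so $R(S,P_0,\dots,P_n)=0$. Passing to the residue field, we find that $\widetilde R$ becomes zero under a substitution for the variables $Y_i$ alone. Since $\widetilde R\ne0$, it must involve one of them.
\end{proof}

Up to a scalar, $R$ is a power of the Chow form of the image of $(z_1,\dots,z_s)$, evaluated at $u_i=(Y_i,S_i,\dots,S_i^s)$. We will not need this description. What matters is that $R$ has only $2n+2$ variables, however large $s$ is.

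\subsection{Irreducible varieties}

Write $C_W=C_W^++C_W^0$, where $C_W^+$ consists of the terms that involve at least one of $u_{00},\dots,u_{m0}$.

\begin{lemma}\label{lem:chow}
Let $K$ be an ACVF and let $W\subseteq\bA^n$ be an irreducible variety over $K$. Then $C_W^+\ne0$. The variety $W$ has a point in $K^n$ with integral coordinates if and only if $v(C_W^+)\le v(C_W^0)$.
\end{lemma}

\begin{proof}
For every $\xi\in W$, the substitution $u_{i0}=-\sum_{j\ge1}u_{ij}\xi_j$ sends $C_W$ to zero. Hence $C_W^+\ne0$. The inequality in the statement says that $\widetilde{C_W}$ involves some $u_{i0}$. If $\xi$ has integral coordinates, the substitution can be reduced to the residue field, and the inequality follows as in the previous proof.

Conversely, suppose that the inequality holds. Permuting the groups $u_i$ changes $C_W$ by a scalar, so $\widetilde{C_W}$ involves $u_{00}$. Let $K_1$ be an algebraic closure of $K(u_1,\dots,u_m)$, with an extension of the Gauss valuation. The generic hyperplanes with coefficients $u_1,\dots,u_m$ meet $\overline W$ in finitely many points. All of them lie in $W(K_1)$, because $\overline W\setminus W$ has dimension less than $m$. As a polynomial in $u_0$ over $K_1$, the Chow form vanishes exactly when the hyperplane $u_0$ contains one of these points. It is therefore a scalar times a product of linear forms $u_{00}+\sum_{j\ge1}u_{0j}\zeta_j$ with $\zeta\in W(K_1)$. By \eqref{eq:gauss}, the monomial $u_{00}$ is dominant in one of these forms, and the corresponding $\zeta$ has integral coordinates. Theorem~\ref{thm:robinson} gives such a point over $K$.
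\end{proof}

\section{Eliminating quantifiers in constant depth}\label{sec:qe}

We introduce a normal form for quantifier-free formulas and show that it is preserved, by shallow operations, under existential quantification and under negation. In this section, two formulas are called \emph{equivalent} if they are equivalent in every ACVF.

\begin{definition}
A \emph{basic condition} is given by an integer polynomial $g$, its \emph{pivot}, and three lists $(a_j)$, $(b_j)$, $(c_j)$ of integer polynomials. It is the formula
\[
g\ne0\ \wedge\ \bigwedge_j a_j=0\ \wedge\ \bigwedge_j v(b_j)\ge v(g)\ \wedge\ \bigwedge_j v(c_j)>v(g).
\]
A \emph{normal form} is a disjunction of basic conditions. It has \emph{size at most $M$} if $M$ bounds the number of conditions, the lengths of the lists, the degrees, and the bit lengths of the coefficients.
\end{definition}

Adding the zero polynomial to a list does not change a basic condition, and a condition with pivot $0$ is false. Thus padding with zeros does not change the meaning of a normal form. A disjunction of normal forms is obtained by concatenation.

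\subsection{Eliminating one block}

We first replace equations and strict inequalities by integrality conditions. Let $K$ be an ACVF with value group $\Gamma$, and let $L=K(\eta,\omega,t)$ for new variables $\eta,\omega,t$. Order $\bZ\times\bZ\times\Gamma\times\bZ$ lexicographically, and define
\begin{equation}\label{eq:lex}
v\Bigl(\sum\kappa_{ijk}\,\eta^i\omega^jt^k\Bigr)=\min\{(i,j,v(\kappa_{ijk}),k):\kappa_{ijk}\ne0\}.
\end{equation}
The minimum is attained by a unique term, so this defines a valuation on $L$. It extends the valuation of $K$ when $\gamma\in\Gamma$ is identified with $(0,0,\gamma,0)$.

\begin{lemma}\label{lem:infinitesimal}
Let $(a_j),(b_j),(c_j)$ be finite lists in $K[x_1,\dots,x_n]$, and let $E\ge1$. The following are equivalent.
\begin{enumerate}
\item There is $\xi\in K^n$ with $a_j(\xi)=0$, $v(b_j(\xi))\ge0$, and $v(c_j(\xi))>0$ for all $j$.
\item There is a point over a valued extension of $L$ at which all of the polynomials
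\begin{equation}\label{eq:zlist}
\omega x_1^E,\ \dots,\ \omega x_n^E,\qquad a_j/\eta,\qquad b_j,\qquad c_j/t
\end{equation}
take integral values.
\end{enumerate}
\end{lemma}

\begin{proof}
A point as in (1) satisfies (2), because $v(\omega)$ exceeds every element of $\Gamma$, and $v(t)$ is smaller than every positive element of $\Gamma$.

Conversely, let $\xi$ be a point as in (2), over a valued extension $L'$. Put
\[
\mathcal O=\{\alpha\in L': v(\alpha)\ge-k\,v(\omega)\text{ for some }k\in\bN\},\qquad
\mathfrak m=\{\alpha\in L': v(\alpha)>k\,v(\omega)\text{ for all }k\in\bN\}.
\]
Then $\mathcal O$ is a ring, $\mathfrak m$ is an ideal of it, and every element of $\mathcal O\setminus\mathfrak m$ is invertible in $\mathcal O$. Adding an element of $\mathfrak m$ to an element of $\mathcal O\setminus\mathfrak m$ does not change its valuation. Hence $v$ induces a valuation on the field $K'=\mathcal O/\mathfrak m$. Since $K^\times\subseteq\mathcal O\setminus\mathfrak m$, the field $K'$ is a valued extension of $K$.

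The integrality of $\omega\xi_i^E$ gives $\xi_i\in\mathcal O$. Let $\xi'$ be the image of $\xi$ over $K'$. We have $v(a_j(\xi))\ge v(\eta)$, so $a_j(\xi)\in\mathfrak m$ and $a_j(\xi')=0$. The map $\mathcal O\to K'$ either preserves the valuation of an element or sends the element to zero. Thus $v(b_j(\xi'))\ge0$ and $v(c_j(\xi'))\ge v(t)>0$. Theorem~\ref{thm:robinson} now gives (1).
\end{proof}

\begin{lemma}\label{lem:exists}
There is a shallow operation that maps a normal form $\Phi(x,y)$ to a normal form equivalent to $\exists x\,\Phi(x,y)$. Here $x$ and $y$ are tuples of variables.
\end{lemma}

\begin{proof}
Existential quantifiers commute with disjunction, so we treat the basic conditions in parallel. Consider one of them, with pivot $g$. Append a new variable $x'$ to $x$, append $1-x'g$ to the list $(a_j)$, and replace each $b_j$ by $x'b_j$ and each $c_j$ by $x'c_j$. After renaming, we must eliminate the quantifiers from
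\begin{equation}\label{eq:problem}
\exists x_1\cdots\exists x_n\ \Bigl(\bigwedge_j a_j=0\ \wedge\ \bigwedge_j v(b_j)\ge0\ \wedge\ \bigwedge_j v(c_j)>0\Bigr).
\end{equation}
If $\Phi$ has $N$ variables and size at most $M$, then $n\le N+1$, and all degrees in \eqref{eq:problem} are less than $E=M+2$.

\paragraph{The construction.}
Let $z_1,\dots,z_s$ be the list \eqref{eq:zlist}, whose members now depend on $y$. Define $h_0,\dots,h_n$ as in Lemma~\ref{lem:resultant}. Each $\eta t\,h_i$ is an integer polynomial in $x,y,\eta,\omega,t,S,Y$. Take the resultant with respect to $x$ and expand it as
\[
R'=\Res_E(\eta t\,h_0,\dots,\eta t\,h_n)=\sum_\mu R_\mu(y)\,\mu .
\]
Here $R_\mu\in\bZ[y]$, and $\mu$ runs over the monomials in $\eta,\omega,t,S,Y$ up to the degree bound given by Lemma~\ref{lem:resfacts}. Write $\delta(\mu)=(\deg_\eta\mu,\deg_\omega\mu)$, and compare these pairs lexicographically. Let $\beta_\mu$ be the basic condition with pivot $R_\mu$ that requires
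\[
\begin{array}{ll}
R_\nu=0&\text{if }\delta(\nu)<\delta(\mu),\\[2pt]
v(R_\nu)>v(R_\mu)&\text{if }\delta(\nu)=\delta(\mu)\text{ and }\deg_t\nu<\deg_t\mu,\\[2pt]
v(R_\nu)\ge v(R_\mu)&\text{if }\delta(\nu)=\delta(\mu)\text{ and }\deg_t\nu\ge\deg_t\mu.
\end{array}
\]
The output is the disjunction of the $\beta_\mu$ over all $\mu$ that involve some $Y_i$.

\paragraph{Correctness.}
Fix an ACVF $K$ and values for $y$ in $K$. The $z_j$ become polynomials over $L$, and they satisfy the hypotheses of Lemma~\ref{lem:resultant} whatever these values are. By item 1 of Lemma~\ref{lem:resfacts}, $R'$ specializes to a power of $\eta t$ times the polynomial $R$ of Lemma~\ref{lem:resultant}. This scalar does not affect which monomials are dominant. By Lemmas~\ref{lem:infinitesimal} and~\ref{lem:resultant}, formula \eqref{eq:problem} holds if and only if some dominant monomial of $R'\in L[S,Y]$ involves a variable $Y_i$.

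By \eqref{eq:lex}, this means that the minimum of
\[
\bigl(\deg_\eta\mu,\ \deg_\omega\mu,\ v(R_\mu(y)),\ \deg_t\mu\bigr)
\]
over all $\mu$ with $R_\mu(y)\ne0$ is attained by some $\mu$ that involves a variable $Y_i$. The condition $\beta_\mu$ states exactly that $R_\mu(y)\ne0$ and that $\mu$ attains this minimum.

\paragraph{Complexity.}
The polynomials $\eta t\,h_i$ have $O(N)$ variables and degree $O(M+N)$. They and their resultant are computed by Theorem~\ref{thm:circuits}. The resultant has degree $M^{O(N)}$, so there are $M^{O(N^2)}$ monomials $\mu$. Which list of $\beta_\mu$ receives $R_\nu$ depends only on the exponents of $\mu$ and $\nu$. The whole operation is therefore shallow.
\end{proof}

\subsection{Negation}

Let $K$ be a valued field and let $F\in K[Z,T,U]$ be a nonzero polynomial in three variables. Let $F_*\in K[T,U]$ be the coefficient of the lowest power of $Z$ that occurs in $F$. The \emph{index} $\ind(F)$ is the least exponent of $T$ in a dominant monomial of $F_*$. We have $(FG)_*=F_*G_*$, and the order of vanishing at $T=0$ is additive over the residue field. So \eqref{eq:gauss} gives
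\begin{equation}\label{eq:additive}
\ind(FG)=\ind(F)+\ind(G).
\end{equation}

\begin{lemma}\label{lem:negation}
There is a shallow operation that maps a normal form $\Phi(y)$ to a normal form equivalent to $\neg\Phi(y)$.
\end{lemma}

\begin{proof}
Let $\Phi=\beta_1\vee\dots\vee\beta_s$ with $s\ge1$, where $\beta_i$ has pivot $g_i$ and lists $(a_{ij})_j$, $(b_{ij})_j$, $(c_{ij})_j$. Put
\[
A_i=\sum_j a_{ij}U^j,\qquad B_i=\sum_j b_{ij}U^j,\qquad C_i=\sum_j c_{ij}U^j,
\]
and define
\[
F_i=A_i+Z\,\bigl(C_i+Tg_i+T^{s+1}B_i\bigr)+Z^2,\qquad G=F_1\cdots F_s .
\]
Fix an ACVF $K$ and values for $y$ in $K$. Each $F_i$ is nonzero because of the term $Z^2$. We claim that $\ind(F_i)=1$ if $\beta_i$ holds, and that $\ind(F_i)\in\{0,s+1\}$ otherwise. There are three cases.
\begin{itemize}
\item If $A_i\ne0$, then $\beta_i$ fails. Here $(F_i)_*=A_i$, and the index is $0$.
\item If $A_i=B_i=C_i=g_i=0$, then $\beta_i$ fails. Here $(F_i)_*=1$, and the index is $0$.
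\item Otherwise $A_i=0$ and $(F_i)_*=C_i+Tg_i+T^{s+1}B_i$, so the index is $0$, $1$, or $s+1$. It is $1$ exactly when $v(g_i)<v(C_i)$ and $v(g_i)\le v(B_i)$. The first inequality forces $g_i\ne0$, so together they say that $\beta_i$ holds.
\end{itemize}
By \eqref{eq:additive}, $\ind(G)$ is congruent modulo $s+1$ to the number of true conditions $\beta_i$. This number lies between $0$ and $s$. Hence $\neg\Phi$ holds if and only if $s+1$ divides $\ind(G)$.

Now expand $G=\sum G_{r,e,u}(y)\,Z^rT^eU^u$ over $\bZ[y]$. Let $\beta'_{r,e,u}$ be the basic condition with pivot $G_{r,e,u}$ that requires, for all $u'$,
\[
\begin{array}{ll}
G_{r',e',u'}=0&\text{for all }r'<r\text{ and all }e',\\[2pt]
v(G_{r,e',u'})>v(G_{r,e,u})&\text{for all }e'<e,\\[2pt]
v(G_{r,e',u'})\ge v(G_{r,e,u})&\text{for all }e'\ge e.
\end{array}
\]
By the definition of the index, $\ind(G)=e$ if and only if $\beta'_{r,e,u}$ holds for some $r$ and $u$. The output is the disjunction of the $\beta'_{r,e,u}$ over all triples in which $s+1$ divides $e$.

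If $\Phi$ has $N$ variables and size at most $M$, then $G$ is a product of at most $M$ polynomials of degree $O(M)$ in $N+3$ variables. It is computed by Theorem~\ref{thm:circuits}, and the output is a rearrangement of its coefficients.
\end{proof}

\subsection{Circuits for elimination and decision}

We can now prove the main technical result.

\begin{theorem}\label{thm:main}
Consider a prenex formula with $w\ge1$ quantifier blocks and at most $N$ variables in total. Suppose that its quantifier-free part is a disjunction of at most $M$ conjunctions of at most $M$ atoms, with degrees and bit lengths at most $M$. An equivalent normal form in the free variables can be computed by a composition of $O(w)$ shallow operations from a fixed finite list. The resulting threshold circuit has depth $O(w)$ and size $M^{N^{O(w)}}$.
\end{theorem}

\begin{proof}
The atom $v(f)<v(g)$ is a basic condition with pivot $f$. The atom $v(f)\le v(g)$ is the disjunction of a basic condition with pivot $f$ and the basic condition $f=g=0$ with pivot $1$. The negation of an atom is again an atom. A conjunction of atoms is therefore the negation of a normal form, and Lemma~\ref{lem:negation} converts it to a normal form. Doing this for all the conjunctions in parallel gives a normal form for the quantifier-free part.

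We remove the blocks starting with the innermost. For an existential block we apply Lemma~\ref{lem:exists}. For a universal block we write $\forall=\neg\exists\neg$ and also apply Lemma~\ref{lem:negation} twice. No auxiliary variable survives in the output of either lemma, so every normal form has at most $N$ variables. Each step raises the size bound to a power at most $N^c$, for an absolute constant $c$. There are $O(w)$ steps.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:decision} and~\ref{thm:qe}]
A formula of length $\ell$ has at most $\ell$ atoms. Its truth table puts the quantifier-free part in the form required by Theorem~\ref{thm:main}, with $N\le\ell$ and $M\le2^\ell$. Each bit of the dense encoding of this form is computable in time $\poly(\ell)$. The circuit of Theorem~\ref{thm:main} has size $2^{\ell^{O(w)}}$, and evaluating it proves Theorem~\ref{thm:qe}.

For a sentence, the polynomials in the final normal form are integers. Their valuations depend only on the type. In type $(0,0)$, every nonzero integer has valuation $0$. In type $(p,p)$, an integer has valuation $\infty$ if $p$ divides it, and $0$ otherwise. In type $(0,p)$, a nonzero integer has valuation $k\,v(p)$, where $p^k$ is the largest power of $p$ that divides it. We find $k$ by testing all exponents up to the bit length in parallel. Thus evaluating the normal form is one more shallow operation, and Lemma~\ref{lem:simulate} gives both parts of Theorem~\ref{thm:decision}. An arbitrary sentence can be put in prenex form in polynomial time, which gives the $\EXPSPACE$ bound.
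\end{proof}

\begin{remark}
The proof also gives an effective transfer principle. If $p$ divides none of the nonzero integers in the final normal form, the sentence has the same truth value in types $(0,0)$, $(0,p)$, and $(p,p)$. This excludes at most $2^{\ell^{O(w)}}$ primes.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:trop}]
For integers $a,b\ge0$ and $q\ge1$, the condition $v(x_i)=(a-b)/q$ is expressed by $v(x_i^q\pi^b)=v(\pi^a)$. So membership is an existential statement. Containment says that for every zero of the first system in $(K^\times)^n$ there is a zero of the second with the same valuations. The tropical basis property says that for all $x^{(1)},\dots,x^{(m)}\in(K^\times)^n$ with equal valuation vectors and with $f_i(x^{(i)})=0$, there is a common zero of the $f_i$ with that valuation vector. Each of these statements has at most two blocks.

If $\pi=p$, Theorem~\ref{thm:decision} applies directly. If $\pi=t$, let $\tau$ be any element with $0<v(\tau)<\infty$. A nonzero polynomial $f$ over the prime field satisfies $v(f(\tau))=k\,v(\tau)$, where $k$ is the order of $f$ at $0$. So all such $\tau$ satisfy the same atoms and, by Theorem~\ref{thm:qe}, the same formulas. We may therefore quantify $t$ existentially, subject to $0<v(t)<\infty$, at the cost of one more block.
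\end{proof}

\section{Algebraic integers}\label{sec:integers}

In this section we prove Theorem~\ref{thm:h10}. We first turn Rumely's infinitely many local conditions into one greatest common divisor, and then give the algorithm.

\subsection{A criterion for integral points}

\begin{theorem}[Rumely \cite{Rum86}; see also \cite{MB89,vdD88}]\label{thm:rumely}
An irreducible variety $W\subseteq\bA^n$ over $\Qbar$ has a point in $\Zbar^n$ if and only if, for every prime $p$ and every extension $v$ of the $p$-adic valuation to $\Qbar$, it has a point in $\Qbar^n$ whose coordinates are integral for $v$.
\end{theorem}

Let $W$ be such a variety, and suppose that $C_W$ has coefficients in a number field $F$ of degree $e$. Let $A(T)$ and $B(T)$ be univariate polynomials whose coefficients are those of $C_W^+$ and of $C_W^0$, respectively, listed in any order. The product
\[
\prod_{\sigma:F\to\Qbar}\bigl(\sigma(A)(T)\,Y+\sigma(B)(T)\bigr),
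\]
taken over the $e$ embeddings of $F$, is a nonzero polynomial with rational coefficients. Let $P_W\in\bZ[T,Y]$ be a rational multiple of it whose coefficients have greatest common divisor $1$.

\begin{lemma}\label{lem:global}
The variety $W$ has a point in $\Zbar^n$ if and only if the coefficients in $P_W$ of the monomials $T^kY^e$, for $k\ge0$, have greatest common divisor $1$.
\end{lemma}

\begin{proof}
Fix a prime $p$ and one extension $v$ of the $p$-adic valuation to $\Qbar$. The reduction of $\sigma(A)Y+\sigma(B)$ has degree $1$ in $Y$ if $v(\sigma(A))\le v(\sigma(B))$, and degree $0$ otherwise. By \eqref{eq:gauss}, the polynomial $P_W\bmod p$ has degree $e$ in $Y$ if and only if this inequality holds for every $\sigma$.

The valuations $v\circ\sigma$ are exactly the extensions of the $p$-adic valuation to $F$. So by Lemma~\ref{lem:chow}, $P_W\bmod p$ has degree $e$ in $Y$ if and only if $W$ has an integral point for every valuation of $\Qbar$ above $p$. This degree condition holds for all $p$ exactly when the stated greatest common divisor is $1$. Now apply Theorem~\ref{thm:rumely}.
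\end{proof}

\subsection{Deciding solvability in exponential time}

We use two known algorithms.

\begin{theorem}\label{thm:subroutines}
\begin{enumerate}
\item \cite[Section 4.2]{AGOS26} Let $m$ nonzero integer forms in $n+1$ variables be given, with degrees at most $d$ and bit lengths at most $h$. The Chow forms of the equidimensional components of their zero set can be computed, up to rational scalars, in time $\poly(h,m,(d+1)^{\poly(n)})$. The algorithm uses $\poly(n,m,\log d)$ random bits and succeeds with probability at least $2/3$.
\item \cite{Len87} A polynomial of degree $D$ in $r$ variables over a number field $\bQ(\theta)$ can be factored over $\bQ(\theta)$ deterministically, in time polynomial in $(D+1)^r$, the degree of $\theta$, and the bit length of the input.
\end{enumerate}
\end{theorem}

An earlier single exponential algorithm for Chow forms appears in \cite{JKSS04}.

\begin{proof}[Proof of Theorem~\ref{thm:h10}]
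Throughout the proof, ``exponential'' means $2^{\poly(\ell)}$.

\paragraph{Reduction to equations.}
Introducing a variable for each gate, we may assume that all polynomials have degree at most two. We remove inequations by the standard equivalence
\[
a\ne0\iff\exists y\,\exists z\ \ az=(2y-1)(3y-1),
\]
which holds in $\Zbar$. Indeed, $1/2$ and $1/3$ are not algebraic integers. In the other direction, a nonzero $a$ divides a nonzero rational integer, and by the Chinese remainder theorem this integer divides $(2y-1)(3y-1)$ for some $y\in\bZ$. Running through the truth assignments to the atoms, we reduce an existential sentence to exponentially many systems of equations, each of polynomial length and degree at most three.

Fix one system, with zero set $V\subseteq\bA^n$. If all its equations are zero, accept. Otherwise we must decide whether some irreducible component of $V$ over $\Qbar$ has a point in $\Zbar^n$.

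\paragraph{Computing Chow forms.}
Homogenize the nonzero equations and apply item 1 of Theorem~\ref{thm:subroutines}. To make this deterministic, run it on all random strings, scale each output to have leading coefficient $1$, and take the majority answer. This takes exponential time. The irreducible factors over $\Qbar$ of the resulting polynomials are the Chow forms of the components of $V$, together with the Chow forms of the components at infinity. The latter involve none of the variables $u_{i0}$, while the former do, by Lemma~\ref{lem:chow}.

All these polynomials have $r=O(n^2)$ variables, and their degrees and bit lengths are at most exponential. We factor them over $\bQ$ by item 2 of Theorem~\ref{thm:subroutines}, and discard the factors that involve no $u_{i0}$.

\paragraph{Finding an absolute factor.}
Let $Q$ be a remaining factor, of degree $D$. Its irreducible factors over $\Qbar$ are Galois conjugates, and Galois conjugation preserves $\Zbar$. It therefore suffices to find and test one of them. We use the usual simple-point method, as in \cite{Kal85}.

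Choose a variable $X$ that occurs in $Q$. The product of the leading coefficient and the discriminant of $Q$ with respect to $X$ is a nonzero polynomial of degree at most $2D^2$. By exhaustive search, find $\alpha\in\{0,\dots,2D^2\}^{r-1}$ at which this product does not vanish. Factor $Q(\alpha,X)$ over $\bQ$, and let $\theta$ be a root of one irreducible factor. Then $\theta$ is a simple root of $Q(\alpha,X)$. Factor $Q$ over $F=\bQ(\theta)$, and let $C$ be the factor that vanishes at $(\alpha,\theta)$.

The irreducible factors of $C$ over $\Qbar$ are conjugate over $F$, so they all vanish at $(\alpha,\theta)$. As the root is simple, there is only one such factor. Hence $C=C_W$ for a component $W$ of $V$. Since $[F:\bQ]\le D$, these steps take exponential time.

\paragraph{Testing the component.}
Write the coefficients of $C$ as polynomials in $\theta$. Up to a rational scalar, $P_W$ is the resultant with respect to $\theta$ of $A(T)Y+B(T)$ and the minimal polynomial of $\theta$. This is a determinant of exponential size over $\bQ[T,Y]$, whose entries have exponential degree and bit length. We compute it, and then the greatest common divisor in Lemma~\ref{lem:global}, in exponential time. We accept if this divisor is $1$ for some system and some factor $Q$.
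\end{proof}

\begin{remark}
We do not know whether Theorem~\ref{thm:h10} can be improved to $\PSPACE$. For $a,b\in\bZ$, the equation $ax+by=1$ is solvable in $\Zbar$ exactly when $\gcd(a,b)=1$. An improvement would therefore decide in polynomial space whether two integers given by arithmetic circuits are coprime, and we know of no such algorithm.
\end{remark}

\end{document}
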